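\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fL}{\mathfrak{L}}
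\newcommand{\ba}{\mathbf{a}}
\newcommand{\alg}{\mathrm{alg}}
\allowdisplaybreaks

\title[$v$-adic Carlitz multiple polylogarithms at arbitrary points]{Algebraic independence of $v$-adic Carlitz multiple polylogarithms at arbitrary points via a Schanuel-type criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $v$ be a finite place of $K=\F_q(\theta)$. For $v$ of degree one and arguments in $K$ divisible by $v$, Matsuzuki computed the transcendence degree of suitable collections of $v$-adic Carlitz multiple polylogarithms in terms of their $\infty$-adic counterparts. We extend his theorem to every $v$ and to all points, algebraic or transcendental, of the closed unit polydisc over $\C_v$. The arguments and the values together have transcendence degree at least $\dim\Gamma-1$, where $\Gamma$ is the associated difference Galois group. This is a $v$-adic analogue of Andr\'e's generalized period conjecture for these values. When the bound is attained, as it is at every algebraic point, the field they generate has finite transcendence type. In particular, the analogue of Schanuel's conjecture holds for the $v$-adic Carlitz exponential. The proof rests on an algebraic independence criterion for Frobenius difference equations whose coefficients may be transcendental.
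\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
This paper studies algebraic independence of the values of $v$-adic Carlitz multiple polylogarithms at points which need not be algebraic. In characteristic zero, such questions are governed by Andr\'e's generalized period conjecture \cite[\S 23.4]{Andre}: a field of definition of a motive, together with the periods, should have transcendence degree at least the dimension of the motivic Galois group. This contains both Grothendieck's period conjecture and Schanuel's conjecture. We prove a statement of this kind at the finite places of a rational function field.

\subsubsection{The function-field setting}
Let $q$ be a power of a prime $p$, and put $A:=\F_q[\theta]$ and $K:=\F_q(\theta)$. Let $v$ be a finite place of $K$ of any degree. We denote by $\C_\infty$ and $\C_v$ the completed algebraic closures of the completions of $K$ at $\infty$ and at $v$, by $\cO_v$ the valuation ring of $\C_v$, and by $\tilde\pi\in\C_\infty$ the Carlitz period. For a function $f$ of a variable $t$, the twist $f^{(j)}$ is obtained by raising the coefficients of $f$ to the power $q^j$.

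At the infinite place, Papanikolas \cite{Papanikolas} deduced the analogue of Grothendieck's conjecture from the ABP criterion \cite{ABP}. Denis conjectured the analogue of Schanuel's statement for the Carlitz exponential on $\C_\infty$ (see \cite[Conjecture 2]{Pellarin}), and its Lindemann--Weierstrass case is due to Thiery \cite{Thiery}. A functional analogue is proved in \cite[Theorem 6.3]{Green}. That paper also reports arithmetic results on Drinfeld exponentials in a preprint of Todorov, which we have not seen.

At a finite place, Chen \cite{Chen} proved a version of the ABP criterion. Chang, Wei, and Yu \cite{CWY} proved a $v$-adic period conjecture for restrictions of scalars of Carlitz motives; see \cite{Wei} for the general conjecture. Matsuzuki \cite{Matsuzuki} introduced Andr\'e's $v$-adic periods, following Ancona and Fr\u{a}\c{t}il\u{a} \cite{AF}. All these $v$-adic transcendence results concern objects defined over $K^{\alg}$.

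\subsubsection{Carlitz multiple polylogarithms}
Consider a tuple $\ba=((s_1,a_1),\dots,(s_r,a_r))$ with positive integers $s_i$. We call the $a_i$ its \emph{arguments}, put $\wt\ba:=s_1+\dots+s_r$, and write $\ba'$ for $\ba$ with its last entry removed. Set
\begin{equation}\label{eq:series}
\fL_{\ba}:=\sum_{i_1>\dots>i_r\ge0}\frac{a_1^{q^{i_1}}\cdots a_r^{q^{i_r}}}{\ell_{i_1}^{s_1}\cdots\ell_{i_r}^{s_r}},
\qquad \ell_i:=\prod_{j=1}^{i}(t-\theta^{q^j}),\qquad \fL_{\emptyset}:=1.
\end{equation}
At $t=\theta$ this is Chang's Carlitz multiple polylogarithm \cite{Chang}. Its sum is denoted by $\Li(\ba)_\infty$ when $a_i\in\C_\infty$ and
\begin{equation}\label{eq:inftydomain}
|a_i|_\infty<|\theta|_\infty^{s_iq/(q-1)}\qquad(1\le i\le r),
\end{equation}
and by $\Li(\ba)_v$ when $a_i\in\cO_v$ and $|a_1|_v<1$. Chang and Mishiba \cite{CM19} extended $\Li(\ba)_v$ to all arguments in $\cO_v$; we recall their definition in \S\ref{ss:CMPL}.

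A set $I$ of non-empty tuples is \emph{closed} if, along with $\ba$, it contains $((s_i,a_i),\dots,(s_j,a_j))$ for all $i\le j$. Let $I$ be finite and closed. Matsuzuki \cite[Theorem 1.1]{Matsuzuki} proved that
\begin{equation}\label{eq:M}
\trdeg_K K(\Li(\ba)_v\mid\ba\in I)=\trdeg_K K(\tilde\pi,\Li(\ba)_\infty\mid\ba\in I)-1
\end{equation}
when $\deg v=1$ and all arguments lie in $K$, satisfy \eqref{eq:inftydomain}, and have $|a_i|_v<1$. The inequality $\le$ comes from the work of Chang, Chen, and Mishiba \cite{CCM}. For places of arbitrary degree, Tsui \cite{Tsui} showed that the values at algebraic points generate an algebra graded by the weight. He reports that Adam and Estienne obtained this independently.

\subsection{Passing to transcendental arguments}

\subsubsection{Difficulty in studying transcendental points}
For transcendental arguments one cannot expect the values alone to have large transcendence degree. For instance, if $a=\exp_C(u)$ is the Carlitz exponential of a small algebraic $u$, then $\Li((1,a))_v=u$ is algebraic. As in Andr\'e's conjecture, the arguments must be counted too. The ABP criterion does not apply to this problem. Its proof uses Liouville's inequality in $K^{\alg}$, and a finitely generated subfield of $\C_v$ need not satisfy any inequality of that kind.

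\subsubsection{The idea of the proof}
We let the coefficients of the difference equation vary. If they can be moved while all algebraic relations among coefficients and values are kept, we lower the transcendence degree by enlarging the field of constants. Otherwise the point is \emph{rigid}, and it lies in a discretely valued field. Taylor expansion in a uniformizer then produces auxiliary polynomials whose values are extremely small compared with their degrees. In place of Liouville's inequality we use the \emph{envelope} of the point: the smallest variety of moderate degree passing extremely close to it. Rigidity forces the envelope to be the Zariski closure of the point. This gives both the lower bound and a measure of algebraic independence.

Several ingredients have well-known sources. Approximation of a point by subvarieties is the basis of the elimination method of Nesterenko and Philippon \cite{Philippon}. Denis \cite{Denis} separated the two roles of $\theta$ in \eqref{eq:series} in order to apply Mahler's method. Frobenius structures give rise to higher derivations as in \cite{MvdP}, and our count of denominators is modelled on the one for $G$-functions.

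\subsection{The main result}
Let $I$ be a finite closed set of tuples, and let $L$ be the field generated over $K$ by their arguments. The series \eqref{eq:series} formally satisfy
\begin{equation}\label{eq:system}
\fL_{\ba}=\frac{\fL_{\ba}^{(1)}}{(t-\theta^q)^{\wt\ba}}+a_r\,\frac{\fL_{\ba'}^{(1)}}{(t-\theta^q)^{\wt\ba'}}\qquad(\ba\in I).
\end{equation}
Let $\Gamma_I$ be the connected Galois group over $L(t)$ of this system together with the Carlitz equation $\Omega=(t-\theta^q)\Omega^{(1)}$; see \S\ref{s:bridge}. Its dimension does not depend on any absolute value on $L$. For algebraic arguments it is the dimension of Papanikolas' $t$-motivic Galois group.

A subfield $E\subset\C_v$ has \emph{finite transcendence type} if for every tuple $y\in E^n$ there is $\kappa>0$ such that
\begin{equation}\label{eq:type}
\log|P(y)|_v\ge-(2+\deg P)^{\kappa}
\end{equation}
for all $P\in\F_q^{\alg}[Y_1,\dots,Y_n]$ with $P(y)\neq0$. Since $\theta$ may be one of the coordinates of $y$, the total degree accounts for the height as well.

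\begin{Theorem}\label{T:main}
Let $v$ be any finite place of $K$, and let $I$ be a finite closed set of tuples with arbitrary arguments in $\cO_v$. Let $L$ be the field generated over $K$ by the arguments, and put $E:=L(\Li(\ba)_v\mid\ba\in I)$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:main}
\trdeg_L E\ \le\ \dim\Gamma_I-1\ \le\ \trdeg_K E .
\end{equation}
\item For every $K$-embedding $L\hookrightarrow\C_\infty$ under which the tuples in $I$ satisfy \eqref{eq:inftydomain},
\[
\trdeg_K E\ \ge\ \trdeg_L L(\tilde\pi,\Li(\ba)_\infty\mid\ba\in I)-1,
\]
with equality if $L$ is algebraic over $K$.
\item If $\trdeg_KE=\dim\Gamma_I-1$, in particular if $L$ is algebraic over $K$, then $E$ has finite transcendence type.
\end{enumerate}
\end{Theorem}

The algebraic case of (2) contains \eqref{eq:M}, and (3) adds a quantitative statement to it. The main point of the theorem is that the arguments may be transcendental. For example, if $u_1,\dots,u_n\in\C_v$ lie in the disc of convergence of $\exp_C$ and are linearly independent over $K$, then
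\[
\trdeg_K K(u_1,\dots,u_n,\exp_Cu_1,\dots,\exp_Cu_n)\ge n
\]
(Corollary \ref{C:Schanuel}). Taking the $u_i$ algebraic shows that the second inequality in \eqref{eq:main} can be an equality at transcendental points too. Our proof gives no value for the exponent in (3).

\subsection{Organization of the paper}
Section \ref{s:infty} collects what we need at the infinite place. Section \ref{s:preperiods} defines $v$-adic solutions of Frobenius difference equations and their values, and realizes $\Li(\ba)_v$ as such a value on the whole closed polydisc. Section \ref{s:criterion} proves the criterion for algebraic independence. Section \ref{s:bridge} compares the solutions at the two places. In Section \ref{s:conclusions} we deduce Theorem \ref{T:main} and its corollaries.

\section{A brief review of the $\infty$-adic theory}\label{s:infty}

Let $\mathbb T_\infty$ be the Tate algebra in $t$ over $\C_\infty$. The elements of $\Frac\mathbb T_\infty$ fixed by the twist form the field $\F_q(t)$ \cite[Lemma 3.3.2]{Papanikolas}. The entire function
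\[
\Omega_\infty:=(-\theta)^{-q/(q-1)}\prod_{i\ge1}(1-t/\theta^{q^i})
\]
satisfies $\Omega_\infty=(t-\theta^q)\Omega_\infty^{(1)}$ and $\Omega_\infty(\theta)=-1/\tilde\pi$. Under \eqref{eq:inftydomain}, the series \eqref{eq:series} converges uniformly on $|t|_\infty\le|\theta|_\infty$, because $|t-\theta^{q^j}|_\infty=|\theta|_\infty^{q^j}$ there for $j\ge1$. Its sum $\fL_{\infty,\ba}$ satisfies \eqref{eq:system} and $\fL_{\infty,\ba}(\theta)=\Li(\ba)_\infty$.

\begin{Proposition}\label{P:infty}
Let $I$ be a finite closed set of tuples satisfying \eqref{eq:inftydomain}, whose arguments generate $L\subset\C_\infty$ over $K$. Then
\[
\trdeg_LL(\tilde\pi,\Li(\ba)_\infty\mid\ba\in I)\le\trdeg_{L(t)}L(t)(\Omega_\infty,\fL_{\infty,\ba}\mid\ba\in I),
\]
with equality if $L$ is algebraic over $K$.
\end{Proposition}

\begin{proof}
A non-trivial relation among some of the functions can be scaled so that its coefficients lie in $L[t]$ and are not all divisible by $t-\theta$. It then specializes to a non-trivial relation among their values. This gives the inequality. The equality is \cite[Corollary 2.6]{Matsuzuki}, a consequence of \cite[Theorem 5.2.2]{Papanikolas}. The series used there differ from ours by a unitriangular linear substitution over $L$.
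\end{proof}

\section{Formulation and examples of $v$-adic pre-periods}\label{s:preperiods}

Let $\alpha\in\F_q^{\alg}\subset\C_v$ be the element with $|\theta-\alpha|_v<1$, and put $\zeta:=\theta-\alpha$. An induction in \S\ref{s:criterion} requires larger fields of constants. So let $k\supset\F_q^{\alg}$ be any algebraically closed field, and let $\C=\C_{v,k}$ be the completed algebraic closure of $k((\zeta))$. Its absolute value $|\cdot|$ is trivial on $k$, its residue field is $k$, and $k(\theta)^{\alg}$ is dense in it. For $k=\F_q^{\alg}$ we get $\C_v$.

Vectors and matrices carry the maximum norm, and $q$-th powers of vectors are taken entrywise. A \emph{ball} is a closed ball with radius in $|\C^\times|$.

\subsection{Pre-periods and their values}
Let $\KK$ be the completion of $\C(t)$ for the Gauss norm $\|\cdot\|$, and let $\KK^\circ$ be its valuation ring. The residue field is $k(t)$. The twist extends to an automorphism of $\KK$ with $\|f^{(1)}\|=\|f\|^q$. For $f\in\C(t)$, let $\deg f$ be the larger of the degrees of its numerator and denominator. For $\rho\in|\C^\times|$ with $\rho<|\zeta|$, put
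\[
\DD_\rho:=\{t\in\C\mid |t-\theta|\le\rho\},\qquad
\cX_\rho:=\{t\in\C\mid t^{q^j}\in\DD_\rho\text{ for some }j\ge0\}.
\]
The set $\cX_\rho$ is a union of discs of radius at least $\rho$ inside the unit disc, and it is stable under $t\mapsto t^{1/q}$.

Call $f\in\C(t)$ \emph{regular} if it has no pole at the points $\theta^{q^{-j}}$, $j\ge0$. A regular $f$ has no pole in $\cX_\rho$ for small $\rho$. Indeed, any $\gamma\in\C$ either has $|\gamma|>1$ or is congruent to an element of $k$, so $|\gamma^{q^j}-\theta|\ge|\zeta|$ for large $j$. If $f$ has no pole in $\cX_\rho$, then neither has $f^{(1)}(t)=f(t^{1/q})^q$, and
\begin{equation}\label{eq:norms}
\sup_{\cX_\rho}|f|\le\rho^{-\deg f}\|f\|,\qquad \|f\|\le\rho^{-\deg f}\sup_{\DD_\rho}|f|.
\end{equation}
This holds because, on each of our discs, the supremum norm of a polynomial $R$ lies between $\rho^{\deg R}\|R\|$ and $\|R\|$, and the denominator of $f$ has constant absolute value.

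The following ring is a non-archimedean version of Gonchar's class of functions with rapid rational approximation. Let $\EE\subset\KK$ consist of those $f$ for which there are $\rho$ and $f_j\in\C(t)$ without poles in $\cX_\rho$ such that $\deg f_j=O(j)$ and $\|f-f_j\|^{1/j}\to0$. By the first inequality in \eqref{eq:norms}, the $f_j$ converge uniformly on $\cX_\rho$ to a bounded function, again written $f$, and $(\sup_{\cX_\rho}|f-f_j|)^{1/j}\to0$. The limit does not depend on the choice of the $f_j$. Thus $f\mapsto f(\theta)$ is a ring homomorphism $\EE\to\C$. The second inequality, applied to $f_j$, gives an identity theorem:
\begin{equation}\label{eq:identity}
\text{if $f\in\EE$ vanishes on $\DD_\rho$, then $f=0$.}
\end{equation}

\begin{Definition}
A matrix $\Phi\in\GL_r(\C(t))$ is \emph{admissible} if the entries of $\Phi$ and $\Phi^{-1}$ are regular. A \emph{pre-period vector} of $\Phi$ is a column $\psi\in\KK^r$ with $\psi=\Phi\psi^{(1)}$. We put $m(\psi):=\trdeg_{\C(t)}\C(t)(\psi)$.
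\end{Definition}

The term is borrowed from \cite{Matsuzuki}, where such vectors are constructed from Anderson motives with good reduction. We impose no condition on the reduction of $\Phi$.

\begin{Lemma}\label{L:approx}
Let $\psi$ be a pre-period vector of an admissible $\Phi$. There is a regular vector $\psi_0$, with coefficients algebraic over $k((\zeta))$, such that the vectors
$\psi_j:=\Phi\Phi^{(1)}\cdots\Phi^{(j-1)}\psi_0^{(j)}$
have entries of degree $O(j)$ and satisfy $\|\psi-\psi_j\|\le\exp(-q^j)$. Hence $\psi\in\EE^r$, and for small $\rho$ we have $\sup_{\cX_\rho}\|\psi-\psi_j\|\le\exp(-q^j/2)$ for all large $j$.
\end{Lemma}

\begin{proof}
Put $M:=\max(1,\|\Phi\|)$. The points $\theta^{q^{-j}}$ form a discrete set. So, by moving the zeros, poles and leading coefficients of a rational approximation slightly, we find $\psi_0$ of the required kind with $\|\psi-\psi_0\|\le\exp(-1)/M$. Now
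\[
\psi-\psi_j=\Phi\cdots\Phi^{(j-1)}(\psi-\psi_0)^{(j)},\qquad\|\Phi\cdots\Phi^{(j-1)}\|\le M^{q^j}.
\]
The last assertion follows by applying \eqref{eq:norms} to the differences $\psi_{j+1}-\psi_j$.
\end{proof}

\begin{Lemma}\label{L:descent}
In this situation, let $L\subset\C$ be a field containing $\F_q$ with $\Phi\in\GL_r(L(t))$. Then $m(\psi)=\trdeg_{L(t)}L(t)(\psi)$. If $\theta\in L$, then $\trdeg_LL(\psi(\theta))\le m(\psi)$.
\end{Lemma}

\begin{proof}
Let $J$ be the $\C(t)$-space of polynomials of degree at most $d$ vanishing at $\psi$. Write the entries of its reduced echelon basis in lowest terms with monic denominators, and let $L_0$ be generated over $L$ by their coefficients. The twist $J^{(1)}$ is the corresponding space for $\psi^{(1)}=\Phi^{-1}\psi$. Hence $J$ is spanned by polynomials over $(LL_0^q)(t)$, and so $L_0=LL_0^q$. The finitely generated extension $L_0/L$ therefore has no non-zero derivation, and is algebraic. As $d$ is arbitrary, the first assertion follows. The second follows by specialization, as in Proposition \ref{P:infty}.
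\end{proof}

\subsection{Carlitz multiple polylogarithms on the closed polydisc}\label{ss:CMPL}
In this subsection $k=\F_q^{\alg}$.

\begin{Lemma}\label{L:rankone}
The solutions $f\in\KK$ of $f^{(1)}=(t-\theta^q)^sf$ are the elements of $\F_q(t)$ if $s=0$, and only $f=0$ if $s\in\mathbb Z\setminus\{0\}$. For $s\ge1$, the map $f\mapsto f-f^{(1)}/(t-\theta^q)^s$ is a bijection of $\KK^\circ$.
\end{Lemma}

\begin{proof}
A non-zero solution has norm $1$, and its reduction satisfies $\bar f^{(1)}=(t-\alpha^q)^s\bar f$. Comparing orders at $t=\infty$ gives $s=0$. Then $\bar f\in\F_q(t)$, and $f-\bar f$ is a solution of norm less than $1$, hence zero.

It remains to prove surjectivity. For every finite field $\F\supset\F_q(\alpha)$, the reduced map is an injective $\F_q(t)$-linear endomorphism of $\F(t)$, hence bijective. So it suffices to reach the elements of norm less than $1$, and for these the geometric series converges.
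\end{proof}

By induction on the length, \eqref{eq:system} has a unique solution $\fL_{v,\ba}\in\KK^\circ$ for all tuples $\ba$ with arguments in $\cO_v$, where $\fL_{v,\emptyset}=1$. For a finite closed set $I$, the vector
\begin{equation}\label{eq:psiI}
\psi_I:=(1,(\fL_{v,\ba})_{\ba\in I})
\end{equation}
is a pre-period vector. Its matrix is triangular, has entries in $L[1/(t-\theta^q)]$, and has a power of $t-\theta^q$ as determinant, so it is admissible. If $|a_1|_v<1$, then $\fL_{v,\ba}$ is the sum of \eqref{eq:series}.

We shall use \eqref{eq:system} in matrix form. Fix $\ba$ of length $r$, and put $d_i:=s_i+\dots+s_r$ and $d_{r+1}:=0$. Let $\mathsf F=\mathsf F_{\ba}$ be the lower unitriangular matrix of size $r+1$ whose $(j,i)$ entry, for $j>i$, is $\fL_{v,((s_i,a_i),\dots,(s_{j-1},a_{j-1}))}$. Let $\mathsf U=\mathsf U_{\ba}$ have ones on the diagonal, $a_1,\dots,a_r$ just below it, and zeros elsewhere. With $\mathsf D=\mathsf D_{\ba}:=\diag((t-\theta^q)^{d_i})$, we have
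\begin{equation}\label{eq:matrix}
\mathsf F=\mathsf U\,\mathsf D\,\mathsf F^{(1)}\mathsf D^{-1}.
\end{equation}
For $j\ge i$, the $(j,i)$ entry of $\mathsf U^{-1}$ is $u_{ij}:=(-1)^{j-i}a_i\cdots a_{j-1}$.

We now recall the definition of Chang and Mishiba (\cite[\S\S 3--4]{CM19}; see also \cite[\S 2.2]{CCM}). Their $t$-module $G$ has underlying group $\bigoplus_{i=1}^r\mathbb G_a^{d_i}$. Identify the $i$-th block $(y_{i1},\dots,y_{id_i})$ with the polynomial $y_i=\sum_ly_{il}(t-\theta)^{d_i-l}$. Then the action of $t$ and the special point are
\[
([t]y)_i=ty_i-y_{i1}(t-\theta)^{d_i}+\sum_{j=i}^ru_{ij}y_{j1}^q,\qquad \mathbf v:=(-u_{i,r+1})_{i=1}^r .
\]
Let $\lambda_G$ be the $d_1$-th coordinate of the logarithm of $G$. There is a non-zero $c\in\F_q[t]$ with $\|[c]\mathbf v\|<1$, and the star value is defined by
\[
\Li^\star_{s_r,\dots,s_1}(a_r,\dots,a_1)_v:=(-1)^{r-1}c(\theta)^{-1}\lambda_G([c]\mathbf v).
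\]
The values $\Li(\ba)_v=\Li_{s_1,\dots,s_r}(a_1,\dots,a_r)_v$ are then defined recursively by imposing the following identity, which holds for the convergent series:
\begin{equation}\label{eq:antipode}
\sum_{i=0}^r(-1)^i\Li_{s_1,\dots,s_i}(a_1,\dots,a_i)_v\,\Li^\star_{s_r,\dots,s_{i+1}}(a_r,\dots,a_{i+1})_v=0.
\end{equation}
A comparison such as the next one was asked for in \cite[\S 6.2]{Matsuzuki}.

\begin{Proposition}\label{P:CM}
For every tuple $\ba$ with arguments in $\cO_v$, we have $\fL_{v,\ba}(\theta)=\Li(\ba)_v$.
\end{Proposition}

\begin{proof}
Define an $\F_q[t]$-linear map $\Theta$ on $(\KK^\circ)^r$ by
\[
(\Theta f)_i:=f_i-\sum_{j=i}^ru_{ij}f_j^{(1)}/(t-\theta^q)^{d_j}.
\]
It is triangular, hence bijective by Lemma \ref{L:rankone}. For $y\in G(\cO_v)$, the vector $(\Theta^{-1}y,1)$ is a pre-period vector of an admissible matrix, so we may put $\lambda(y):=(\Theta^{-1}y)_1(\theta)$. Since
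\[
[t]y=ty-\Theta\big((y_{i1}(t-\theta)^{d_i})_i\big),
\]
we have $\lambda([t]y)=\theta\lambda(y)$.

For $\|y\|<1$ we have $\Theta^{-1}y=\sum_{j\ge0}(1-\Theta)^jy$. So $\lambda$ is given there by an $\F_q$-linear power series whose linear term is the $d_1$-th coordinate. The relation $\lambda\circ[t]=\theta\lambda$ determines such a series from its linear term, because the linear part of $[t]$ is $\theta$ plus a nilpotent matrix and $\theta^{q^j}\neq\theta$ for $j\ge1$. The series $\lambda_G$ has the same linear term and satisfies the same relation. Thus $\lambda=\lambda_G$ for $\|y\|<1$, and
\[
\Li^\star_{s_r,\dots,s_1}(a_r,\dots,a_1)_v=(-1)^{r-1}\lambda(\mathbf v).
\]

Let $(g_1,\dots,g_r,1)$ be the last row of $\mathsf F^{-1}$. Inverting \eqref{eq:matrix} gives $\Theta(g_1,\dots,g_r)=-\mathbf v$, so $g_1(\theta)=-\lambda(\mathbf v)$. Applying this to the tails of $\ba$, we get
\[
g_i(\theta)=(-1)^{r+1-i}\Li^\star_{s_r,\dots,s_i}(a_r,\dots,a_i)_v.
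\]
The $(r+1,1)$ entry of $\mathsf F^{-1}\mathsf F$ is zero. At $t=\theta$, this says that the numbers $\fL_{v,\ba}(\theta)$ satisfy \eqref{eq:antipode}.
\end{proof}

\section{A $v$-adic criterion with transcendental coefficients}\label{s:criterion}

In this section $k$ is again arbitrary, and finite transcendence type is defined by \eqref{eq:type} with polynomials over $k$. We prove the following theorem.

\begin{Theorem}\label{T:criterion}
Let $L\subset\C_{v,k}$ be a finitely generated extension of $k(\theta)$, let $\Phi\in\GL_r(L(t))$ be admissible, and let $\psi$ be a pre-period vector of $\Phi$. Then
\[
\trdeg_{k(\theta)}L(\psi(\theta))\ge m(\psi).
\]
If equality holds, then $L(\psi(\theta))$ has finite transcendence type.
\end{Theorem}

It takes the place of \cite[Theorem 4.4]{Matsuzuki}, which is deduced from Chen's criterion and requires algebraic coefficients. The proof does not use the ABP criterion. For basic facts on affinoid spaces (Nullstellensatz, dimension, finite maps, normalization, singular loci) we refer to \cite{BGR,Conrad}.

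\subsection{Envelopes of points}\label{ss:envelopes}
A \emph{variety} is an irreducible closed subset $Z\subset\Aff^n_k$, with ideal $I(Z)$. Polynomials have coefficients in $k$ unless we say otherwise. We use four known facts, valid in every characteristic.
\begin{enumerate}
\item[(G1)] A variety of degree $D$ is the zero set of polynomials of degree at most $D$, and the closure of its image under a linear map has degree at most $D$. The degrees of the components of the zero set of polynomials of degree at most $D$ add up to at most $D^n$ \cite{Heintz}.
\item[(G2)] If $P_1,\dots,P_s$ have degree at most $D$, where $D\ge3$, and $Q$ vanishes on their common zeros, then $Q^{D^n}\in(P_1,\dots,P_s)$ \cite{Kollar,Jelonek}.
\item[(G3)] The space of polynomials of degree at most $d$, taken modulo $I(Z)$, has dimension between $\binom{d+\dim Z}{\dim Z}$ and $\deg Z\binom{d+\dim Z}{\dim Z}$. The lower bound is elementary, and the upper bound is in \cite{Chardin}.
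\item[(G4)] At a smooth point of $Z$ there are $n-\dim Z$ elements of $I(Z)$, of degree at most $\deg Z$, with independent differentials. They are equations of general projections of $Z$ onto hypersurfaces \cite[proof of Theorem 1]{Mumford}.
\end{enumerate}

Let $\mathbb L\supset k$ be an algebraically closed valued field whose absolute value is trivial on $k$. For finitely many $w_i\in\mathbb L^n$, there is a linear form $\lambda$ over $k$ with $|\lambda(w_i)|=\|w_i\|$ for all $i$, since each $w_i\neq0$ excludes only a proper subspace of forms. We call such a form \emph{adapted} to the $w_i$. The next lemma is an inequality of \L ojasiewicz type.

\begin{Lemma}\label{L:Loj}
Let $y\in\mathbb L^n$ and $M\ge\max(1,\|y\|)$. Let $P_1,\dots,P_s$ have degree at most $D$, where $D\ge3$. If $\eta:=(\max_i|P_i(y)|)^{1/D^{2n}}<1/M$, then the $P_i$ have a common zero $y'\in\mathbb L^n$ with $\|y-y'\|\le M^2\eta$.
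\end{Lemma}

\begin{proof}
First let $\|y\|\le1$. For each component $Z$ of the zero set, choose a linear map $\Pi$ to $\Aff^{\dim Z}$ which is finite on $Z$. Let $w_i$ be the points of $Z(\mathbb L)$ above $\Pi(y)$, and let $\lambda$ be adapted to the $y-w_i$. The image $(\Pi,\lambda)(Z)$ is a hypersurface whose equation $\chi$ has degree at most $\deg Z$ and is monic in the last variable. So $Q_Z:=\chi(\Pi,\lambda)$ lies in $I(Z)$, and $|Q_Z(y)|$ is a product of at most $\deg Z$ factors $\|y-w_i\|$.

Let $\eta'$ be the minimum of $1$ and of these distances, over all components. By (G1) and (G2),
\[
\eta'^{\,D^{2n}}\le\Big|\prod_ZQ_Z(y)\Big|^{D^n}\le\max_i|P_i(y)|.
\]
Thus $\eta'\le\eta<1$, and there is a zero within distance $\eta$ of $y$.

If $\|y\|=|y_1|>1$, homogenize the $P_i$ and apply the first case in the chart with coordinates $(1/y_1,y_2/y_1,\dots,y_n/y_1)$. Since $\eta<|1/y_1|$, the zero obtained lies in the original chart, within distance $M^2\eta$ of $y$.
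\end{proof}

It is convenient to express estimates in asymptotic language. Fix a non-principal ultrafilter on the positive integers. Numbers, points, polynomials and varieties may depend on an index $\nu$, which we suppress. Assertions are understood to hold for almost all $\nu$, that is, on a set in the ultrafilter. Objects independent of $\nu$ are called \emph{fixed}; ambient dimensions and constants implied by $O(\cdot)$ are fixed.

A number $R\ge0$ is \emph{bounded} if it is at most a fixed constant, \emph{moderate} if $R\le\nu^c$ for some fixed $c$, and \emph{negligible} if $R\le\exp(-\nu^c)$ for each fixed $c$. A negligible number remains so after multiplication by the exponential of a moderate number, and after extraction of a root of moderate order. Write $y\approx y'$ if $\|y-y'\|$ is negligible. If $y$ is bounded, $y\approx y'$, and $\deg P$ is moderate, then $P(y)\approx P(y')$.

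Statements in this language are automatically uniform. If an assertion holds for almost all $\nu$ whichever sequence of parameters is chosen, then for almost all $\nu$ it holds for all values of the parameters. To see this, choose a counterexample for each $\nu$ that has one.

\begin{Definition}
Let $y\in\mathbb L^n$ be fixed. Among the varieties of moderate degree which have an $\mathbb L$-point $y'\approx y$, one of least dimension is called an \emph{envelope} of $y$.
\end{Definition}

\begin{Lemma}\label{L:envelope}
Let $Z$ be an envelope of $y$, and let $P$ have moderate degree. Then $P(y)\approx0$ if and only if $P\in I(Z)$.
\end{Lemma}

\begin{proof}
If $P\in I(Z)$, then $P(y)\approx P(y')=0$. Conversely, suppose $P(y)\approx0$ and $P\notin I(Z)$. Apply Lemma \ref{L:Loj} to $P$ and to equations of $Z$ of degree at most $\deg Z$. We get a point $\approx y$ on a component of $Z\cap\{P=0\}$. This component has moderate degree and smaller dimension, a contradiction.
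\end{proof}

By (G1), it follows that the envelope is unique and lies in the Zariski closure of $y$ over $k$. It also follows that a coordinate projection maps the envelope of $y$ dominantly to the envelope of the image of $y$.

\begin{Lemma}\label{L:Hensel}
Let $Q_1,\dots,Q_c$ be analytic on a fixed ball around a fixed $y\in\C^n$, with norms at most the exponential of a moderate number. Suppose that they vanish at a point $y'\approx y$, and that their largest $c\times c$ Jacobian minor at $y$ is not negligible. Let $B$ be a ball of negligible radius containing $y$ and $y'$. Then the projection to the $n-c$ coordinates not involved in this minor maps the zero set of the $Q_i$ in $B$ isomorphically onto a ball.
\end{Lemma}

\begin{proof}
Use coordinates $(u_1,u_2)$ centred at $y$, where $u_1$ consists of those involved in the minor. Multiply the vector $Q$ by the inverse of the matrix of that minor. We get
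\[
\widetilde Q=\widetilde Q(y)+u_1+Ju_2+(\text{terms of order}\ge2),
\]
with $\|J\|\le1$ by Cramer's rule. Let $\varrho$ be the radius of $B$. On $B$ the last terms are at most $\varrho^2$ times the exponential of a moderate number, hence less than $\varrho$. Also $\|\widetilde Q(y)\|\le\varrho$, since $\widetilde Q(y')=0$. So $(\widetilde Q,u_2)$ is an isomorphism of $B$ onto the ball of radius $\varrho$ around $0$.
\end{proof}

\subsection{Varying the coefficients}\label{ss:family}
Take the fixed data of Theorem \ref{T:criterion}, and let $\psi_j$ be as in Lemma \ref{L:approx}. Write $\Phi=\Xi/h$, where $h\in L[t]$ is the least common denominator of the entries. Choose $b\in L^n$ with $L=k(b)$ such that the coefficients of $h$ and $\Xi$ occur among the coordinates of $b$. Replacing these coordinates by variables $\beta$ gives $h(t,\beta)$, $\Xi(t,\beta)$ and $\Phi(t,\beta)$, all defined over $\F_q$. Put
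\[
\delta:=h\det\Xi,\qquad\Phi_j(t,\beta):=\Phi(t,\beta)\Phi(t,\beta^q)\cdots\Phi(t,\beta^{q^{j-1}}).
\]

By admissibility, $1/\delta(t,b)$ is regular. Fix $\rho$ such that this function and $\psi_0$ have no pole in $\cX:=\cX_\rho$, and put $\DD:=\DD_\rho$. By \eqref{eq:norms}, $|\delta(t,b)|$ is bounded below on $\cX$. Hence there are $M\ge2$ and a ball $\BB$ around $b$ such that, for $\beta,\beta'\in\BB$,
\[
\|\delta(t,\beta)^{-1}\|\le M,\quad\|\Phi(t,\beta)^{\pm1}\|\le M,\quad\|\Phi(t,\beta')-\Phi(t,\beta)\|\le M\|\beta'-\beta\|.
\]
These bounds, and those below, hold both for the Gauss norm and at every $t\in\cX$. The matrix $\Phi(t,\beta^{q^j})$ is the entrywise $q^j$-th power of $\Phi(t^{q^{-j}},\beta)$, and likewise for $\delta$. Therefore $\|\Phi_j^{\pm1}\|\le M^{q^j}$, and
\begin{equation}\label{eq:S}
S_j(t;\beta',\beta):=\Phi_j(t,\beta')\big(\Phi(t,\beta'^{\,q^j})-\Phi(t,\beta^{q^j})\big)\Phi_{j+1}(t,\beta)^{-1}
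\end{equation}
has norm at most $(M^{q+2}\|\beta'-\beta\|)^{q^j}$. Shrink $\BB$ so that its radius is less than $M^{-q-2}$. Then
\[
T(t;\beta',\beta):=\lim_{j\to\infty}\Phi_j(t,\beta')\Phi_j(t,\beta)^{-1}=1+\sum_{j\ge0}S_j(t;\beta',\beta)
\]
converges uniformly. It is analytic on $\DD\times\BB\times\BB$, and $T(t;\beta'',\beta')T(t;\beta',\beta)=T(t;\beta'',\beta)$. For $\beta\in\BB$, the vector
\begin{equation}\label{eq:family}
\psi(t,\beta):=T(t;\beta,b)\psi=\lim_{j\to\infty}\Phi_j(t,\beta)\psi_0^{(j)}
\end{equation}
is a pre-period vector of the admissible matrix $\Phi(t,\beta)$, and the same formulas give its values on $\cX$. All of this remains valid for points of $\BB$ over a larger field $\C_{v,k'}$.

We use coordinates $(t,\beta,X)$ on $\Aff^{1+n+r}$. Put $\xi:=\psi(\theta)$ and $x:=(\theta,b,\xi)$, and let $W$ be the Zariski closure of $x$ over $k$. The inequality to be proved is $\dim W\ge m(\psi)+1$. On $\DD\times\BB\times\C^r$ define
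\[
g(t,\beta,X):=(t,T(t;b,\beta)X).
\]
Then $(\beta,g)$ is a system of analytic coordinates, and $g(x)=(\theta,\xi)$. We call $x$ \emph{rigid} if it is an isolated point of
\[
\Lambda:=W(\C)\cap g^{-1}(\theta,\xi)=W(\C)\cap\{(\theta,\beta,\psi(\theta,\beta))\mid\beta\in\BB\}.
\]

\begin{Lemma}\label{L:dichotomy}
\leavevmode
\begin{enumerate}
\item If $x$ is rigid, then its coordinates are algebraic over $k((\zeta))$.
\item If $x$ is not rigid, there are data $(k',L',\Phi',\psi')$ as in Theorem \ref{T:criterion} with $m(\psi')\ge m(\psi)$ and $\trdeg_{k'}L'(\psi'(\theta))\le\dim W-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The ball $\BB$ and the vector $\psi_0$ are defined over a finite extension $F_0$ of $k((\zeta))$. By \eqref{eq:family}, so is the analytic map $\beta\mapsto\psi(\theta,\beta)$. Hence $\Lambda$ comes from an affinoid space over $F_0$. An irreducible affinoid remains of pure dimension after extension of scalars. So the isolated point $x$ lies above a zero-dimensional component.

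(2) Choose a curve in $\Lambda$ through $x$, and a small disc in its normalization. This gives a non-constant $\beta(s)\in\C\langle s\rangle^n$ with $\beta(0)=b$ and $(\theta,\beta(s),\psi(\theta,\beta(s)))\in\Lambda$ for $|s|\le1$. Say $\beta_1(s)=\sum e_is^i$ is non-constant. Choose $c_0,c_1\in k(\theta)^{\alg}$ with $|c_0-e_0|\le|c_1|=\max_{i\ge1}|e_i|$. Let $u$ be a new variable, and put $k':=k(u)^{\alg}$.

The series $(\beta_1(s)-c_0)/c_1-u$ has norm $1$ and non-constant reduction, so it has a zero $s'$ in the unit disc of $\C_{v,k'}$. As $u\notin\C$, we have $s'\notin\C$. Put
\[
b':=\beta(s'),\quad L':=k'(\theta,b'),\quad\Phi':=\Phi(t,b'),\quad\psi':=\psi(t,b').
\]
The point $x':=(\theta,b',\psi'(\theta))$ lies on $W$, and $u$ is algebraic over $k(x')$. Hence $\trdeg_{k'}k'(x')\le\dim W-1$.

Suppose a polynomial $P$ over $k$ vanishes at $(t,b',\psi')$. For $t_0\in\DD$, the series $P(t_0,\beta(s),\psi(t_0,\beta(s)))\in\C\langle s\rangle$ vanishes at $s'\notin\C$, so it is zero by Weierstrass preparation. Putting $s=0$ and using \eqref{eq:identity}, we get $P(t,b,\psi)=0$. Thus
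\[
\trdeg_kk(t,b',\psi')\ge\trdeg_kk(t,b,\psi).
\]
On the other hand, $\trdeg_kk(b')\le\trdeg_kk(b)$ because $x'\in W$. Lemma \ref{L:descent} now gives $m(\psi')\ge m(\psi)$.
\end{proof}

In \S\S\ref{ss:auxiliary}--\ref{ss:rigid} we assume that $x$ is rigid. Put $y:=(t,b,\psi)$, a point over the valued field $\KK^{\alg}$. Let
\[
V\subset\Aff^n,\qquad Z\subset\Aff^{1+n+r},\qquad Y\subset\Aff^{1+n+r}
\]
be the envelopes of $b$, $x$ and $y$, respectively. Then $Z\subset W$, and both $Z$ and $Y$ project dominantly to $V$.

\subsection{The auxiliary polynomial}\label{ss:auxiliary}

\begin{Proposition}\label{P:auxiliary}
We have $\dim Y\le\dim Z+\dim V$.
\end{Proposition}

\begin{proof}
\emph{Step 1: Taylor expansion.}
By Lemma \ref{L:dichotomy}, some finite extension $F=k((z))$ of $k((\zeta))$ contains the coordinates of $x$ and the coefficients of $\psi_0$. For a fixed $\gamma\in\C$ with $0<|\gamma|<|z|$, the substitution $z\mapsto z+\gamma\epsilon$ defines an isometric homomorphism of $k$-algebras
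\[
\cJ\colon F\to\C\langle\epsilon\rangle,\qquad \cJ(c^{q^l})\equiv c^{q^l}\pmod{\epsilon^{q^l}}\quad(c\in F,\ l\ge0).
\]
Put $\vartheta:=\cJ\theta$. It is non-constant, since $\theta\notin k$. Choose $\gamma$ so small that $(\vartheta,\cJ b)$ maps the unit disc into $\DD\times\BB$ and
\begin{equation}\label{eq:vartheta}
\vartheta-\theta=\gamma_0\epsilon^e\upsilon,\qquad\gamma_0\in\C^\times,\quad e\ge1,\quad\upsilon(0)=1,\quad\|\upsilon\|=1.
\end{equation}

We have $\psi_{j+l}=\Phi_l(t,b)\psi_j^{(l)}$, and the coefficients of $\psi_j^{(l)}$ are $q^l$-th powers in $F$. Therefore
\[
\cJ(\psi_{j+l}(\theta))\equiv\Phi_l(\vartheta,\cJ b)\psi_j^{(l)}(\vartheta)\pmod{\epsilon^{q^l}},\qquad
\psi_{j+l}(\vartheta)=\Phi_l(\vartheta,b)\psi_j^{(l)}(\vartheta).
\]
Eliminating $\psi_j^{(l)}(\vartheta)$ and letting $j\to\infty$, we obtain
\begin{equation}\label{eq:jet}
\psi(\vartheta)\equiv\Big(1+\sum_{i<l}S_i(\vartheta;b,\cJ b)\Big)\cJ\xi\pmod{\epsilon^{q^l}}.
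\end{equation}
Moreover, \eqref{eq:S} shows that
\begin{equation}\label{eq:Sorder}
S_i(\vartheta;b,\cJ b)\equiv0\pmod{\epsilon^{q^i}}.
\end{equation}

\emph{Step 2: construction of the polynomial.}
Put $d:=\nu(\deg Z\deg V)^2$. Let $\mu=q^l$ be the least power of $q$ with $\mu\ge d(\log d)^3$. Both numbers are moderate. Put
\[
D_i:=\prod_{j=0}^i\delta(t,\beta^{q^j})\,\delta(t,\beta'^{\,q^j}),\qquad D(t;\beta',\beta):=\prod_{i<l}D_i^{q^{l-i}}.
\]
Then $D_i$ and the entries of $D_iS_i$ are polynomials of degree $O(q^i)$. Also $|D|\ge\exp(-O(l\mu))$ on $\DD\times\BB\times\BB$.

For a polynomial $P(t,\beta,X)$ of degree at most $d$, expand
\[
D\cdot P\Big(t,\beta',\Big(1+\sum_{i<l}u^{q^i}S_i(t;\beta',\beta)\Big)X\Big)
\]
in powers of a variable $u$, discard the terms divisible by $u^\mu$, and put $u=1$. Call the result $P^\sharp(t,\beta,X;\beta')$. It depends $k$-linearly on $P$. For each $i$, a retained term contains at most $q^{l-i}$ factors which are entries of $S_i$. So $P^\sharp$ is a polynomial of degree at most
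\[
d':=d+O(l\mu)=O(d(\log d)^4).
\]
By \eqref{eq:jet} and \eqref{eq:Sorder},
\begin{equation}\label{eq:sharp}
P^\sharp(\cJ x;b)\equiv D(\vartheta;b,\cJ b)\,P(\vartheta,b,\psi(\vartheta))\pmod{\epsilon^\mu}.
\end{equation}

Suppose that $\dim Y>\dim Z+\dim V$. Let $P$ range over a complement of $I(Y)$ in the polynomials of degree at most $d$. By (G3), this space has dimension at least $d^{\dim Y}/(\dim Y)!$. The restrictions of the $P^\sharp$ to $Z\times V$ lie in a space of dimension
\[
O\big(\deg Z\deg V\cdot d'^{\,\dim Z+\dim V}\big)=O\big(d^{1/2}(d(\log d)^4)^{\dim Y-1}\big),
\]
which is smaller. Hence there is $P\notin I(Y)$ such that $P^\sharp$ vanishes on $Z\times V$.

\emph{Step 3: the value $P(y)$ is negligible.}
We can write $P^\sharp=\sum_iQ_i(t,\beta,X)Q_i'(\beta')$ with all degrees at most $d'$, where for each $i$ either $Q_i\in I(Z)$ or $Q_i'\in I(V)$. As $\cJ$ is isometric, the norm
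\[
\|P^\sharp(\cJ x;b)\|\le\max_i|Q_i(x)|\,|Q'_i(b)|
\]
is negligible. By \eqref{eq:sharp}, the first $\mu$ Taylor coefficients of $P(\vartheta,b,\psi(\vartheta))$ are negligible.

Take $j:=\lceil\log d\rceil^2$. As $d\ge\nu$, the errors in Lemma \ref{L:approx} are negligible. Write $P(t,b,\psi_j)=R_1/R_2$ in lowest terms, with $R_1,R_2\in\C[t]$ and $\|R_2\|=1$. Since $\|R_2(\vartheta)\|\le1$, the first $\mu$ Taylor coefficients of $R_1(\vartheta)$ are negligible. Moreover $\deg R_1=O(dj)$, so $e\deg R_1<\mu$.

Write $R_1=\sum c_i(t-\theta)^i$. By \eqref{eq:vartheta}, the coefficient of $\epsilon^{ei}$ in $R_1(\vartheta)$ is $c_i\gamma_0^i$ plus a combination of the $c_{i'}\gamma_0^{i'}$, $i'<i$, with coefficients of absolute value at most $1$. So $\max_i|c_i\gamma_0^i|$ is negligible, and hence so is $\|R_1\|$. Thus $P(y)\approx R_1/R_2\approx0$. As $P\notin I(Y)$, this contradicts Lemma \ref{L:envelope}.
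\end{proof}

\subsection{The envelope of a rigid point}\label{ss:rigid}
We next show that, in the coordinates $(\beta,g)$, the variety $Y$ is a product near $x$. This will force $Z$ to pass through $x$. Consider the map
\[
\mathsf G(t,\beta,X):=(t^q,\beta,\Phi(t^q,\beta)X^q)
\]
from $U_1:=\{\delta(t^q,\beta)\ne0\}$ to $U_0:=\{\delta(t,\beta)\neq0\}$. It is a finite $k$-morphism, bijective on $\C$-points.

\begin{Lemma}\label{L:Y}
\leavevmode
\begin{enumerate}
\item We have $\mathsf G(Y\cap U_1)=Y\cap U_0$.
\item For every $t_0\in\cX$, there is a point of $Y(\C)$ which is $\approx(t_0,b,\psi(t_0))$. Moreover $Z\subset Y$.
\item Let $w=(t_0,\beta,X)\in Y(\C)$ be bounded and let $\beta'\in V(\C)$, with $\beta\approx\beta'\approx b$. Then there is $w'\in Y(\C)$ above $\beta'$ with $w'\approx w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $P\in I(Y)$ have moderate degree.

(1) The substitution $t\mapsto t^q$ is a $\C$-linear isometry of $\KK$ which sends $f^{(1)}$ to $f^q$. Since $\psi=\Phi\psi^{(1)}$, it sends $y$ to $\mathsf G(y)$. Hence $P(\mathsf G(y))\approx0$, and the polynomial $h(t^q,\beta)^{\deg P}P\circ\mathsf G$ lies in $I(Y)$ by Lemma \ref{L:envelope}. So $\mathsf G(Y\cap U_1)\subset Y$. The set $Y\cap U_1$ is non-empty, because $\delta(t^q,b)$ is a fixed non-zero element of $\KK$. Its image is closed in $U_0$ and has dimension $\dim Y$, whence the equality.

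(2) The rational function $P(t,b,\psi_\nu)$ has moderate degree and negligible Gauss norm. By \eqref{eq:norms} and Lemma \ref{L:approx}, $P(t_0,b,\psi(t_0))\approx0$. Lemma \ref{L:Loj} gives the first assertion. Taking $t_0=\theta$ gives $P\in I(Z)$, so $Z\subset Y$.

(3) By (G4), there are $n-\dim V$ elements of $I(V)$ of moderate degree with a maximal Jacobian minor outside $I(V)$. That minor is not negligible at $b$. Lemma \ref{L:Hensel} gives a coordinate projection $\pr\colon\Aff^n\to\Aff^{\dim V}$ which is injective on the points of $V(\C)$ that are $\approx b$. It is unramified at such points, hence dominant on $V$ and on $Y$.

By Noether normalization over $k(\pr)$, we can complete $\pr$ to a dominant $k$-linear map $\Pi=(\pr,\pr')\colon Y\to\Aff^{\dim Y}$ such that all coordinates are integral over $k(\pr)[\pr']$ on $Y$. For a linear form $\lambda$ over $k$, let $\chi_\lambda$ be the irreducible equation of the closure of $(\Pi,\lambda)(Y)$. Its degree is at most $\deg Y$. By Gauss's lemma, its leading coefficient in the last variable is a non-zero polynomial $c_\lambda$ in $\pr$ alone. By Lemma \ref{L:envelope}, $c_\lambda(\pr\beta')$ is not negligible.

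Over the open set where $c_\lambda\ne0$ for all coordinate forms $\lambda$, the map $\Pi$ is finite. This set contains $s':=(\pr\beta',\pr'w)$, and $s'\approx\Pi(w)$. Let $w_i$ be the points of $Y(\C)$ above $s'$, and let $\lambda$ be adapted to the $w-w_i$. By finiteness, every root of $\chi_\lambda(s',\cdot)$ is some $\lambda(w_i)$. Now
\[
\chi_\lambda(s',\lambda(w))\approx\chi_\lambda(\Pi(w),\lambda(w))=0,
\]
so $w_i\approx w$ for some $i$. The $\beta$-coordinate of this $w_i$ lies in $V(\C)$, is $\approx b$, and has the same image under $\pr$ as $\beta'$. Hence it equals $\beta'$.
\end{proof}

\begin{Lemma}\label{L:transport}
Let $w=(t_0,\beta,X)$ be bounded, with $t_0\in\DD$ and $\beta\approx b$. Suppose that $w\in Y(\C)$, or that $w=(t_0,b,\psi(t_0))$. Then for every $\beta'\in V(\C)$ with $\beta'\approx b$,
\[
(t_0,\beta',T(t_0;\beta',\beta)X)\in Y(\C).
\]
\end{Lemma}

\begin{proof}
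For $j\ge0$, the point
\[
w_j:=\mathsf G^{-j}(w)=\big(t_0^{q^{-j}},\beta,(\Phi_j(t_0,\beta)^{-1}X)^{q^{-j}}\big)
\]
is bounded independently of $j$. In the first case it lies on $Y$, by Lemma \ref{L:Y}(1). In the second case it equals $(t_0^{q^{-j}},b,\psi(t_0^{q^{-j}}))$, so it is $\approx$ a point of $Y(\C)$, by Lemma \ref{L:Y}(2).

Put $\eta:=\min(\rho,M^{-3})$. By Lemma \ref{L:Y}(3) and uniformity, for almost all $\nu$ the following holds for every $j$: there is $w_j'=(t_j,\beta',X_j)\in Y(\C)$ with $\|w'_j-w_j\|\le\eta$. Fix such a $\nu$. Then
\[
|t_j^{q^j}-t_0|\le\eta^{q^j},\qquad\|X_j^{q^j}-\Phi_j(t_0,\beta)^{-1}X\|\le\eta^{q^j}.
\]
In particular $t_j^{q^j}\in\DD$. So the point
\[
\mathsf G^j(w_j')=\big(t_j^{q^j},\beta',\Phi_j(t_j^{q^j},\beta')X_j^{q^j}\big)
\]
is defined and lies on $Y$. On $\DD$ the matrix $\Phi_j(\cdot,\beta')$ has norm at most $M^{q^j}$, hence Lipschitz constant at most $M^{q^j}/\rho$. Therefore $\mathsf G^j(w'_j)$ differs from $(t_0,\beta',\Phi_j(t_0,\beta')\Phi_j(t_0,\beta)^{-1}X)$ by $O((M^2\eta)^{q^j})$. Let $j\to\infty$, and use that $Y(\C)$ is closed.
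\end{proof}

\begin{Proposition}\label{P:rigid}
We have $Z=W$.
\end{Proposition}

\begin{proof}
It suffices to show that $x\in Z(\C)$. We work in the coordinates $(\beta,g)$, in which $x=(b,c_0)$ with $c_0:=(\theta,\xi)$.

\emph{Step 1: a finite map.}
As $x$ is rigid, there are fixed balls $B_1\ni b$ and $B_2\ni c_0$ such that $x$ is the only point of $W\cap(B_1\times B_2)$ with $g=c_0$. By the affinoid Nullstellensatz, there are fixed $N$ and $C$ such that
\[
\|\beta-b\|^N\le C\|g-c_0\|\qquad\text{on }W\cap(B_1\times B_2).
\]
Choose a point $(b',c')\approx x$ of $Z(\C)$. Choose balls $B_1'\ni b,b'$ and $B_2'\ni c_0,c'$ of the same negligible radius, and put $Z':=Z\cap(B_1\times B_2')$. This affinoid is non-empty and of pure dimension $\dim Z$. Since $Z\subset W$, all its points have $\beta\approx b$.

In particular, the coordinates of $B_1$, centred at $b$ and rescaled to radius $1$, are topologically nilpotent on $Z'$. They generate the algebra of $Z'$ topologically over that of $B_2'$. By successive approximation, finitely many monomials in them generate it as a module. Thus $g\colon Z'\to B'_2$ is finite, and $g(Z')$ is a closed analytic subset of dimension $\dim Z$.

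\emph{Step 2: the product structure.}
Let $H:=\{c\in B_2'\mid(b',c)\in Y\}$, with its reduced structure. The operation in Lemma \ref{L:transport} changes $\beta$ and preserves $g$. So the second case of that lemma gives $c_0\in H$. The first case gives, for $c\in B_2'$ and $\beta$ in any ball of negligible radius around $b$,
\begin{equation}\label{eq:product}
(\beta,c)\in Y\iff\beta\in V\text{ and }c\in H.
\end{equation}
Hence $g(Z')\subset H$. Also $\dim H=\dim Y-\dim V$, which is at most $\dim Z$ by Proposition \ref{P:auxiliary}. So $\dim g(Z')=\dim H$.

\emph{Step 3: the image is all of $H$.}
The points of $Z'$ which map to singular points of $H$ form a set of dimension less than $\dim Z$, because $g$ is finite. The same holds for the points above singular points of $V$, because $Z\to V$ is dominant. At any other point of $Z'$, the variety $Y$ is smooth by \eqref{eq:product}. Thus $Z$ is not contained in the singular locus of $Y$.

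Apply (G4) to $Y$ at a $k$-point of $Z$ which is smooth on $Y$. We get $\operatorname{codim}Y$ elements of $I(Y)$, of moderate degree, with a maximal Jacobian minor outside $I(Z)$. By Lemma \ref{L:envelope}, this minor is not negligible at $x$. The fixed change to the coordinates $(\beta,g)$ alters the largest minor by a factor bounded above and below. By Lemma \ref{L:Hensel}, the zero set of these polynomials in $B_1'\times B_2'$ is isomorphic to a ball of dimension $\dim Y$, so it is irreducible.

This zero set contains $(V\cap B_1')\times H$. It therefore contains the closed analytic set $(V\cap B_1')\times g(Z')$, which also has dimension $\dim Y$. Hence the three sets coincide, and $g(Z')=H\ni c_0$. The only possible point of $Z'$ above $c_0$ is $x$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{T:criterion}]
Suppose first that $x$ is rigid. By Proposition \ref{P:rigid}, $Z=W$, so $V$ is the Zariski closure of $b$. We may therefore take $\beta'=b$ in Lemma \ref{L:transport}. This gives $(t_0,b,\psi(t_0))\in Y(\C)$ for all $t_0\in\DD$, and so $y\in Y$ by \eqref{eq:identity}. By Lemma \ref{L:descent} and Proposition \ref{P:auxiliary},
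\[
1+\dim V+m(\psi)=\trdeg_kk(y)\le\dim Y\le\dim W+\dim V.
\]
Thus $\dim W\ge m(\psi)+1$.

For the general case, use induction on $\dim W$, for all $k$ at once. If $x$ is not rigid, Lemma \ref{L:dichotomy}(2) and the induction hypothesis give
\[
\dim W-1\ge m(\psi')+1\ge m(\psi)+1.
\]
This proves the inequality, and shows that equality forces $x$ to be rigid.

Finally, let $x$ be rigid, and suppose that \eqref{eq:type} fails for the tuple $x$. Then there are polynomials $P_i$ with
\[
0<|P_i(x)|<\exp\big(-(2+\deg P_i)^{i^2}\big)\qquad(i\ge1).
\]
Put $\nu_i:=(2+\deg P_i)^i$, and pass to a subsequence on which $\nu_i$ increases strictly. The ultrafilter was arbitrary, so we may assume that it contains the set of these $\nu_i$. Taking $P=P_i$ at $\nu=\nu_i$, we get a polynomial of moderate degree with $P(x)\approx0$. Then $P\in I(Z)=I(W)$, which contradicts $P(x)\neq0$. So \eqref{eq:type} holds for $x$. Clearing a common denominator extends it to every tuple in $k(x)=L(\psi(\theta))$.
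\end{proof}

\section{A difference-Galois comparison of the two places}\label{s:bridge}

Difference Galois theory was used to compare the places $v$ and $\infty$ in \cite{CWY} and \cite[\S 5]{Matsuzuki}. We need such a comparison over an arbitrary field $L\supset K$, and give a direct proof by standard Picard--Vessiot arguments (compare \cite[Chapter 1]{vdPS}).

Put $\mathbf K:=L(t)$ and $\mathbf F:=\F_q(t)$, and let $\Phi\in\GL_N(\mathbf K)$. Let $\mathbf P\supset\mathbf K$ be a field with an endomorphism $\sigma$ which extends the twist and has fixed field $\mathbf F$. A \emph{fundamental matrix} is an element $\Psi\in\GL_N(\mathbf P)$, for such a field $\mathbf P$, with $\Psi=\Phi\,\sigma(\Psi)$. Let $\mathcal Y\subset\GL_N$ be the Zariski closure of $\Psi$ over $\mathbf K^{\alg}\subset\mathbf P^{\alg}$, and put $\Gamma_\Psi:=\Psi^{-1}\mathcal Y$.

\begin{Lemma}\label{L:PV}
The variety $\Gamma_\Psi$ is a connected algebraic group defined over $\mathbf F^{\alg}$. Its dimension $\trdeg_{\mathbf K}\mathbf K(\Psi)$ does not depend on $(\mathbf P,\Psi)$.
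\end{Lemma}

\begin{proof}
Let $\Psi'$ be any fundamental matrix, possibly over another field, and let $\mathfrak p\subset\mathbf K[X]$ be its ideal of relations. If $Q\in\mathfrak p$, then $Q^{(1)}(\Phi^{-1}X)\in\mathfrak p$. So the ideal of $\mathbf P[C]$ generated by the $Q(\Psi C)$, $Q\in\mathfrak p$, is stable under the action of $\sigma$ on coefficients. The reduced echelon basis of its elements of degree at most $d$ is therefore fixed by $\sigma$, for each $d$. Hence this ideal is generated by polynomials over $\mathbf F$.

Its zero set in $\GL_N$ is non-empty, so it has a point $C\in\GL_N(\mathbf F^{\alg})$. Then $\Psi C$ is a zero of $\mathfrak p$, which gives $\trdeg_{\mathbf K}\mathbf K(\Psi)\le\trdeg_{\mathbf K}\mathbf K(\Psi')$. Equality follows by symmetry.

Now take $\Psi'=\Psi$. Then $\Gamma_\Psi$ is an irreducible component of the zero set above, so it is defined over $\mathbf F^{\alg}$. It contains $1$. For $C\in\Gamma_\Psi(\mathbf F^{\alg})$ we have $\Psi C\in\mathcal Y$. Hence $\mathcal YC\subset\mathcal Y$, with equality by dimension. Thus $\Gamma_\Psi C=\Gamma_\Psi$, and $\Gamma_\Psi$ is a group.
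\end{proof}

Let $I$ and $L$ be as in Theorem \ref{T:main}, take $k=\F_q^{\alg}$, and put
\[
\Phi_I:=(t-\theta^q)\oplus\bigoplus_{\ba\in I}\mathsf U_{\ba}\mathsf D_{\ba}.
\]
Adjoin a variable $\omega$ to $\KK$, and extend the twist by $\sigma(\omega):=\omega/(t-\theta^q)$. A Laurent series $\sum c_j\omega^j$ over $\KK$ is fixed exactly when $c_j^{(1)}=(t-\theta^q)^jc_j$ for all $j$. So $\KK(\omega)$ has fixed field $\mathbf F$, by Lemma \ref{L:rankone}. By \eqref{eq:matrix},
\begin{equation}\label{eq:PsiI}
\Psi_I:=(\omega)\oplus\bigoplus_{\ba\in I}\mathsf F_{\ba}\diag(\omega^{d_i})
\end{equation}
is a fundamental matrix of $\Phi_I$. We put $\Gamma_I:=\Gamma_{\Psi_I}$.

\begin{Proposition}\label{P:bridge}
We have $m(\psi_I)=\dim\Gamma_I-1$. For an embedding $L\hookrightarrow\C_\infty$ as in Theorem \ref{T:main}(2), we also have
\[
\dim\Gamma_I=\trdeg_{L(t)}L(t)(\Omega_\infty,\fL_{\infty,\ba}\mid\ba\in I).
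\]
\end{Proposition}

\begin{proof}
Since $I$ is closed, $\mathbf K(\Psi_I)=\mathbf K(\psi_I,\omega)$. As $\omega$ is transcendental over $\KK$, Lemma \ref{L:descent} gives the first assertion. Replacing $\omega$ and $\fL_{v,\ba}$ in \eqref{eq:PsiI} by $\Omega_\infty$ and $\fL_{\infty,\ba}$ gives a fundamental matrix over $\Frac\mathbb T_\infty$. Lemma \ref{L:PV} then gives the second.
\end{proof}

\section{Conclusions}\label{s:conclusions}

\subsection{The proof of the main result and its consequences}
From now on $k=\F_q^{\alg}$.

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:CM}, $E=L(\psi_I(\theta))$ for the vector \eqref{eq:psiI}. By Proposition \ref{P:bridge}, $m(\psi_I)=\dim\Gamma_I-1$. The first inequality of \eqref{eq:main} is Lemma \ref{L:descent}. The second inequality and assertion (3) follow from Theorem \ref{T:criterion} applied to $kL$, which is algebraic over $L$. When $L$ is algebraic over $K$, the two ends of \eqref{eq:main} agree. Assertion (2) now follows from Propositions \ref{P:infty} and \ref{P:bridge}.
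\end{proof}

To obtain explicit statements, consider pairs $(s_1,a_1),\dots,(s_n,a_n)$ with $a_i\in\cO_v$ satisfying the following condition.
\begin{enumerate}
\item[(H)] Whenever $s_i\ne s_j$, the ratio $s_i/s_j$ is not an integer power of $p$. For each $s$, the values $\Li_s(a_i)_v$ with $s_i=s$ are linearly independent over $K$.
\end{enumerate}

\begin{Lemma}\label{L:depthone}
Under {\rm(H)}, the elements $f_i:=\fL_{v,((s_i,a_i))}$ are algebraically independent over $\C_v(t)$.
\end{Lemma}

\begin{proof}
Put $\ell:=t-\theta^q$, so that $f_i^{(1)}=\ell^{s_i}(f_i-a_i)$. Give $X_i$ the weight $s_i$, and order monomials by weight and then lexicographically. Suppose there is a relation $P(f)=0$. Take $P$ monic with least leading monomial, of weight $w>0$. By minimality,
\[
P^{(1)}\big((\ell^{s_i}(X_i-a_i))_i\big)=\ell^wP(X).
\]
Write $P(X+U)=\sum_{\mathbf j}P_{\mathbf j}(X)U^{\mathbf j}$, and let $\wt\mathbf j$ be the weight of $U^{\mathbf j}$. Substituting $X=f+U$ above gives $P_{\mathbf j}(f)^{(1)}=\ell^{w-\wt\mathbf j}P_{\mathbf j}(f)$.

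We apply Lemma \ref{L:rankone}. If $0<\wt\mathbf j<w$, then $P_{\mathbf j}(f)=0$, and so $P_{\mathbf j}=0$ by minimality. If $\wt\mathbf j=w$, then $P_{\mathbf j}$ is a constant in $\F_q(t)$. Hence $P-P(0)$ is additive and homogeneous of weight $w$:
\[
P=P(0)+\sum_ic_iX_i^{p^{e_i}},\qquad c_i\in\F_q(t),\qquad s_ip^{e_i}=w\ \text{ if }c_i\ne0.
\]
By (H), all indices which occur have the same $s_i=s$ and the same $e_i=e$.

Suppose $e>0$. The derivation $d/dt$ extends continuously to $\KK$. Applied to $P(f)=0$, it gives a relation with smaller leading monomial, which must be trivial. So the coefficients of $P$ lie in $\C_v(t^p)$, and $P$ is a $p$-th power. This contradicts minimality.

Thus $e=0$. Clearing denominators, we get $R:=\sum c_if_i\in\C_v(t)$ with $c_i\in\F_q[t]$ not all zero. The function $R-R^{(1)}/\ell^s=\sum c_ia_i$ is a polynomial. A pole of $R$ at $\theta^{q^j}$, $j\ge1$, would therefore produce one at $\theta^{q^{j+1}}$, and hence infinitely many. So $R$ is finite at $\theta^q$. Then $R^{(1)}$ vanishes at $\theta^q$, that is, $R(\theta)=0$. This gives $\sum c_i(\theta)\Li_s(a_i)_v=0$, contrary to (H).
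\end{proof}

The first part of the next corollary extends \cite[Corollary 6.3]{Matsuzuki} to arbitrary points. The second is the counterpart of \cite[Corollary 6.2]{Matsuzuki}.

\begin{Corollary}\label{C:explicit}
Let $v$ be any finite place, and let $a_1,\dots,a_n\in\cO_v$ and $s_1,\dots,s_n$ satisfy {\rm(H)}. Put $L:=K(a_1,\dots,a_n)$. Then
\begin{align*}
\trdeg_KL\big(\Li_{s_i}(a_i)_v\mid1\le i\le n\big)&\ge n,\\
\trdeg_KL\big(\Li_{s_i,\dots,s_j}(a_i,\dots,a_j)_v\mid1\le i\le j\le n\big)&\ge\frac{n(n+1)}2.
\end{align*}
In particular, at least $n(n-1)/2$ of the values in the second line are algebraically independent over $L$.
\end{Corollary}

\begin{proof}
The first line follows from Theorem \ref{T:main}, Proposition \ref{P:bridge} and Lemma \ref{L:depthone}.

For the second, let $I$ be the closed set generated by $\ba=((s_1,a_1),\dots,(s_n,a_n))$. The fundamental matrix $\Psi:=(\omega)\oplus\mathsf F_{\ba}\diag(\omega^{d_i})$ generates the same field as $\Psi_I$. It lies in the group $\mathcal G=\mathcal U\rtimes\mathbb G_m$ of matrices $(u)\oplus C\diag(u^{d_i})$, where $C$ runs over the lower unitriangular group $\mathcal U$ of size $n+1$. Hence $\Gamma_\Psi\subset\mathcal G$.

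The image of $\Psi$ in $\mathcal G/[\mathcal U,\mathcal U]$ has coordinates $\omega,f_1,\dots,f_n$, which are algebraically independent. So $\Gamma_\Psi$ maps onto this quotient, and $\Gamma_\Psi\cap\mathcal U$ maps onto $\mathcal U/[\mathcal U,\mathcal U]$. Since $\mathcal U$ is nilpotent, $\mathcal U\subset\Gamma_\Psi$. Thus $\dim\Gamma_I=1+n(n+1)/2$, and Theorem \ref{T:main} applies.
\end{proof}

The Carlitz exponential $\exp_C$ is the power series inverse to $\Li_1$. It converges on the disc $|u|_v<|\zeta|_v^{1/(q^{\deg v}-1)}$, and is an isometry of this disc with inverse $\Li_1(\cdot)_v$.

\begin{Corollary}[$v$-adic Schanuel theorem]\label{C:Schanuel}
Let $u_1,\dots,u_n\in\C_v$ lie in this disc and be linearly independent over $K$. Then
\[
\trdeg_KK(u_1,\dots,u_n,\exp_Cu_1,\dots,\exp_Cu_n)\ge n.
\]
If equality holds, this field has finite transcendence type. In particular, if the $u_i$ are algebraic over $K$, then the $\exp_Cu_i$ are algebraically independent over $K$ and generate a field of finite transcendence type.
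\end{Corollary}

\begin{proof}
Let $I$ consist of the tuples $((1,\exp_Cu_i))$. Then $\dim\Gamma_I-1=n$ by Lemma \ref{L:depthone} and Proposition \ref{P:bridge}. Apply Theorem \ref{T:main}.
\end{proof}

\begin{Corollary}
For every finite place $v$, a field generated over $K$ by finitely many $v$-adic multiple zeta values has finite transcendence type.
\end{Corollary}

\begin{proof}
By their definition \cite[\S 6.1]{CM21}, these values are $K$-linear combinations of star values with arguments in $A$. By \eqref{eq:antipode}, they lie in a field $E$ as in Theorem \ref{T:main} with $L=K$.
\end{proof}

\subsection{Future research}
The lower bound in Theorem \ref{T:main} covers every point of the closed polydisc, but the measure in part (3) is not sharp. Let $y$ be a tuple generating $E$ over $\F_q$, in the case of equality. The box principle shows that an exponent in \eqref{eq:type} must be at least $\trdeg_KE+1=\dim\Gamma_I$. We do not know whether every larger exponent works once $\deg P$ is large. Deciding this would require keeping track of the degrees of the envelopes far more precisely than we have done.

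\end{document}
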